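# Exactly Optimal Membership Estimation in Scale-Free Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In networks of bounded average degree, efficient algorithms are believed to fall short of the statistical limit, even under the stochastic block model. We show that power-law degree heterogeneity removes this obstacle. Consider a degree-corrected mixed membership model whose expected degrees follow a Pareto law with exponent $2<\gamma\le 3$, independently of the memberships. For any number of communities and any fixed average degree, we find the exact limit of the optimal $\ell^1$-risk. We attain it in polynomial time, without knowing the connectivity matrix, the membership distribution or the degree distribution. No condition on the signal strength is needed.

The responsible property of the heterogeneity distribution $F$ is that $x\int_x^\infty t\,\mathrm dF(t)$ is nondecreasing. We prove that this property is necessary and sufficient for local inference from a fraction of labeled nodes to be Bayes optimal in all such models. The main tool is a contraction inequality for belief propagation whose coefficient depends only on $F$.

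## 1 Introduction

Let $A$ be the adjacency matrix of an undirected network with $n$ nodes and $K$ communities. In a mixed membership model [4], node $i$ divides its membership among the communities according to a probability vector $\pi_i\in\mathbb R^K$. The degree-corrected mixed membership (DCMM) model [17] gives each node a degree parameter $\theta_i$ as well, and draws the edges independently with
$$\mathbb P(A_{ij}=1)=\Omega_{ij}:=\theta_i\theta_j\,\pi_i^\top P\pi_j. \tag{1.1}$$
We wish to estimate $\Pi=[\pi_1,\dots,\pi_n]^\top$.

Ke and Wang [19] asked how the heterogeneity distribution $F$, the law of $\theta_i/\bar\theta$, affects the best possible accuracy. They expressed the minimax rate through $F$, up to a factor $\sqrt{\log n}$. Their upper bound requires the average degree and the squared signal-to-noise ratio to grow faster than $\log n$, and they conjectured that it cannot be extended to bounded degrees.

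Many real networks, however, have a small average degree and a power-law degree distribution [7]. The optimal error is then of constant order, so a rate says little about it. Two questions arise. What is the smallest possible error? Can an efficient algorithm reach it?

Without degree heterogeneity, the expected answer to the second question is no. Block models with enough communities have a *hard phase*, in which exhaustive search does better than every known efficient method [3, 6, 10].

We answer both questions for scale-free networks, in the version of DCMM with independent random parameters. Our contributions are as follows.

1. **The exact optimal risk.** If $F$ is Pareto with exponent $2<\gamma\le3$, the optimal risk converges to a constant $R^*$ defined on a branching process. A polynomial-time algorithm attains $R^*$, given only $K$ and tuning constants. Hence there is no hard phase, however weak the signal and however large $K$ (Theorem 4.1).
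2. **A sharp condition on $F$.** The same holds whenever $x\int_x^\infty t\,\mathrm dF(t)$ is nondecreasing. For every other $F$, there is a block model with labeled nodes in which local algorithms are suboptimal (Theorem 4.2).
3. **Node-wise errors at all signal strengths.** For weak signals, the error obeys a power law that depends on $\gamma$ (Proposition 2.1).

The mechanism is simple. If the neighbors of a node become $c$ times less informative, the node does no worse than one with $c$ times fewer neighbors. Under a power law, dividing all degrees by $c$ divides the share of neighbors above any given degree by at most $c^{\gamma-2}$. So one round of belief propagation (BP) shrinks a deficit $c$ to $c^{\gamma-2}$.

### Related literature

At bounded degree, exact optimality of an efficient algorithm was first proved by Mossel, Neeman and Sly [23], for two symmetric communities and a strong signal. Later work weakened the signal condition [1] and then removed it [26]. For more communities, the results we know require a sufficiently strong signal [9, 13]. These papers treat pure memberships and light-tailed degrees.

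Estimating better than chance is a weaker goal. It is possible above the Kesten–Stigum threshold with Dirichlet memberships [16], with bounded degree parameters [15], and by the Bethe Hessian [11]. Abbe, Li and Sly [2] learn bounded graphons above this threshold. Kanade, Mossel and Schramm [18] compared local and global inference from labeled nodes.

Heavy tails are known to help in other problems. They let iterative decoders approach the capacity of the erasure channel [21], and physicists have observed that they suppress the first-order transition of the Potts model [12]. We are not aware of a corresponding theorem for optimal network estimation.

We borrow several ideas. The plan of refining a rough estimate by BP and comparing it with an oracle is from [23]. We compare experiments in the less-noisy order [20], whose tensorization is known [25]. Measuring distance by a multiplicative comparison goes back to Thompson [24], and Yu and Polyanskiy [26] used a metric of this kind, based on degradation, for two communities. Our initialization uses Grothendieck's inequality as in [14] and vertex hunting as in [17]. The necessity proof is an area argument in the style of [22]. What is new is the exchange of information for degree, and the condition on $F$ to which it leads.

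Section 2 gives the model and the lower bound, Section 3 the algorithm, and Section 4 the main results. Section 5 proves the contraction inequality, and Section 6 discusses limitations. The remaining proofs are in the appendices.

## 2 The model, the tail condition, and a lower bound

### 2.1 A random-parameter DCMM model

Let $\Delta$ be the standard simplex in $\mathbb R^K$. Fix $K\ge2$, an average degree $\bar d>0$, a matrix $P$, a distribution $g$ on $\Delta$, and a distribution $F$. The following is assumed throughout.

**Condition 2.1.**

- (a) $P$ is symmetric and non-singular, with positive entries and unit diagonal.
- (b) The support of $g$ contains the $K$ vertices of $\Delta$.
- (c) $F$ is a distribution on $(0,\infty)$ with mean one.

Part (b) serves identifiability. It allows Dirichlet distributions, under which no node is exactly pure.

We let expected degrees be independent of memberships. To this end, fix a positive vector $a$ with $a=P\,\mathbb E_g[\pi/(a^\top\pi)]$. One exists: Brouwer's theorem gives a fixed ray in the cone spanned by the columns of $P$, and the map is homogeneous of degree $-1$.

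Draw $\pi_i\sim g$ and $\tilde\eta_i\sim F$, all independently, and set
$$\eta_i=\tilde\eta_i\wedge b_n,\qquad \theta_i=\sqrt{\bar d/n}\;\eta_i/(a^\top\pi_i).$$
Here $b_n\to\infty$ is any sequence with $b_n=o(\sqrt n)$, so that $\max\Omega_{ij}\to0$. If $P\,\mathbb E_g\pi\propto\mathbf 1$, we take $a\propto\mathbf 1$. Then $\theta_i\propto\eta_i$, as in the random-parameter example of [19].

It is convenient to change coordinates. Put $w_i(k)=a_k\pi_i(k)/(a^\top\pi_i)$ and $Q_{kl}=P_{kl}/(a_ka_l)$. Let $G$ be the law of $w_i\in\Delta$, and write $\bar w=\mathbb Ew_i$ and $\Sigma=\mathbb Ew_iw_i^\top$. Then $\Sigma$ is non-singular and
$$\Omega_{ij}=\frac{\bar d}{n}\,\eta_i\eta_j\,w_i^\top Qw_j,\qquad Q\bar w=\mathbf 1. \tag{2.1}$$
So node $i$ has expected degree about $\bar d\eta_i$. We recover $\pi_i=\pi_Q(w_i)$, where $\pi_Q(w)\in\Delta$ is proportional to $(\sqrt{Q_{kk}}\,w(k))_{k\le K}$. The extreme entries of $Q$ are denoted by $Q_{\min}$ and $Q_{\max}$.

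As in [19], the loss is
$$\mathcal L(\hat\Pi,\Pi)=\min_O\frac1n\sum_{i=1}^n\|O\hat\pi_i-\pi_i\|_1,$$
where $O$ ranges over permutation matrices. Clipping never increases the loss, so we take $\hat\pi_i\in[0,1]^K$.

### 2.2 Hub-dominated heterogeneity

Let $F^*(\mathrm dt)=tF(\mathrm dt)$ and $T(x)=F^*((x,\infty))$. In the limit, $T(x)$ is the fraction of edge endpoints that lie at nodes with $\eta_i>x$.

**Definition 2.1.** $F$ is *hub-dominated* if $xT(x)$ is nondecreasing on $(0,\infty)$.

Suppose $F$ has a density $f$ such that $t^\gamma f(t)$ is nondecreasing, for some $\gamma\in(2,3]$. Then
$$x^{\gamma-2}T(x)=\int_1^\infty (xs)^\gamma f(xs)\,s^{1-\gamma}\,\mathrm ds$$
is nondecreasing, so $F$ is hub-dominated. This covers the Pareto, shifted Pareto, inverse gamma and log-logistic laws whose densities decay like $t^{-\gamma}$. The class is also closed under mixtures.

A hub-dominated law has $\int t^2\,\mathrm dF=\int T(x)\,\mathrm dx=\infty$. Hence a Pareto law is hub-dominated if and only if $\gamma\le3$. Infinite variance alone is not enough, since any atom violates the definition.

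### 2.3 An $F$-dependent lower bound

Around a typical node, the network looks like the following random tree. The root $o$ has weight $\eta_o\sim F$, and the other vertices have independent weights with law $F^*$. A vertex of weight $\eta$ has $\mathrm{Poisson}(\bar d\eta)$ children. Given the weighted tree, $w_o\sim G$, and the children of a vertex with value $p$ receive independent values with law
$$G_p(\mathrm dw)=p^\top Qw\;G(\mathrm dw).$$

An oracle sees the tree up to depth $\ell+1$ and all the values at that depth. Let $r_\ell(\eta)$ be its Bayes $\ell^1$-risk for $\pi_Q(w_o)$, given $\eta_o=\eta$. By the Markov property, $r_\ell$ is nondecreasing in $\ell$. Define
$$r^*(\eta)=\lim_{\ell\to\infty}r_\ell(\eta),\qquad R^*=\int r^*\,\mathrm dF.$$

**Theorem 2.1 (Lower bound).** *For any $F$, we have $\liminf_n\inf_{\hat\Pi}\mathbb E\mathcal L(\hat\Pi,\Pi)\ge R^*$. This holds even if the estimator is given $(P,g,F,\bar d)$ and $\eta_1,\dots,\eta_n$.*

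The order of $r^*$ can be computed in the main example of [19]. For fixed $K$, the baseline rate of that paper is of the order $err=(\bar d\beta^2)^{-1/2}$.

**Proposition 2.1.** *Let $P=\beta I+(1-\beta)\mathbf 1\mathbf 1^\top$ with $0<\beta\le1/2$. Suppose that $g$ has mean $\mathbf 1/K$ and dominates a positive multiple of Lebesgue measure on some ball in $\Delta$. Let $F$ be Pareto with exponent $\gamma\in(2,3)$. Then*
$$r^*(\eta)\asymp\min\Big\{1,\ \frac{err\vee err^{1/(3-\gamma)}}{\sqrt\eta}\Big\},$$
*with constants that depend only on $(K,g,\gamma)$.*

When $err\le1$ and $\eta\le1$, this is the node-wise rate of [19]. In the present model the error continues to decrease for $\eta>1$. When $err>1$, the rate of [19] is trivial, yet nodes with $\eta\gg err^{2/(3-\gamma)}$ still have a small error.

## 3 The Hub-BP algorithm

The algorithm has three stages. First, it merges the neighbors of each hub into one group. The network of groups has a large average degree, so it is easy to color it in a way that carries some information about every community. Second, it learns the model from the color frequencies around high-degree nodes, which lie near a simplex. Third, it runs BP from the colors.

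For a square matrix $C$, let $\|C\|_\square=\max f^\top Cf'$ over vectors with entries in $[-1,1]$. Alon and Naor [5] give a deterministic polynomial-time algorithm that finds sign vectors with $f^\top Cf'\ge0.03\|C\|_\square$. We write $B^+$ for a pseudo-inverse.

**Algorithm 1 (Hub-BP).** *Input:* $A$, $K$, and tuning parameters $\epsilon\in(0,1/4)$ and $M,\ell,N\in\mathbb N$.

1. **Splitting.** Assign each edge independently to $A_1$, $A_2$ or $A_3$, with probabilities $\epsilon$, $\epsilon$ and $\lambda=1-2\epsilon$.

2. **Grouping.** A hub is a node with $A_1$-degree at least $M$. For each hub $h$, let $U_h$ consist of the nodes whose only hub neighbor in $A_1$ is $h$. Set $C(h,h')=\sum_{i\in U_h,\,j\in U_{h'}}A_2(i,j)$.

3. **Coloring.** Let $C_0=C$. For $k=1,\dots,K$, apply the Alon–Naor algorithm to $C_{k-1}$ to get $f_k,f_k'$, and set
$$C_k=C_{k-1}-\frac{C_{k-1}f_k'f_k^\top C_{k-1}}{f_k^\top C_{k-1}f_k'}.$$
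Give each $i\in U_h$ the color $z_i=(f_1(h),\dots,f_K(h))$, and give all other nodes the color $0$. There are $J=2^K+1$ colors.

4. **Vertex hunting.** For each node $i$ with $A_3$-degree at least $N$, let $y_i\in\mathbb R^J$ be the color frequencies among $N$ of its $A_3$-neighbors, chosen at random. Retain the values taken by at least a fraction $e^{-\sqrt N}$ of the $y_i$. Choose $K$ retained values as the columns of $\hat B$, so as to maximize $\det(\hat B^\top\hat B)$.

5. **Parameter estimation.** Let $\hat G$ be the empirical law of the projections of the $\hat B^+y_i$ onto $\Delta$. Let $\hat E\in\mathbb R^{J\times J}$ hold the frequencies of color pairs on the oriented edges of $A_3$. Set $\hat Q=(\hat B^+\hat E\,(\hat B^+)^\top)^{-1}$.

6. **Belief propagation.** On $A_3$, start from $u^{(0)}_{j\to i}=\hat B^\top e_{z_j}$ and iterate
$$u^{(k+1)}_{j\to i}=\int\hat Qw\prod_{h\sim j,\ h\ne i}w^\top u^{(k)}_{h\to j}\ \hat G(\mathrm dw).$$

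*Output:* $\hat\pi_i$ is the coordinate-wise median of $\pi_{\hat Q}(w)$ under the law proportional to $\prod_{j\sim i}w^\top u^{(\ell)}_{j\to i}\,\hat G(\mathrm dw)$. Whenever this is undefined, $\hat\pi_i=\mathbf 1/K$.

For fixed $K$ and tuning parameters, the number of arithmetic operations is polynomial in $n$.

## 4 Exact optimality, and sharpness of the tail condition

### 4.1 Optimality of Hub-BP

**Theorem 4.1 (Exact optimality).** *Suppose Condition 2.1 holds and $F$ is hub-dominated. For every $\bar d>0$, the output of Algorithm 1 satisfies*
$$\lim_{\epsilon\to0}\ \limsup_{M\to\infty}\ \limsup_{\ell\to\infty}\ \limsup_{N\to\infty}\ \limsup_{n\to\infty}\ \mathbb E\mathcal L(\hat\Pi,\Pi)=R^*.$$
*Consequently, $\inf_{\hat\Pi}\mathbb E\mathcal L(\hat\Pi,\Pi)\to R^*$.*

By a diagonal argument, the tuning parameters can vary slowly with $n$ so that the risk tends to $R^*$ and the running time stays polynomial. In view of Theorem 2.1, neither unlimited computation nor knowledge of the model parameters improves the limiting risk.

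### 4.2 Necessity of the condition

To compare local and global inference for an arbitrary $F$, we use the setting of [18]. Each node is a *seed* independently with probability $\varrho\in(0,1)$. The data $\mathcal D$ consist of $A$, the weights $\eta_i$, and the seeds with their memberships. The model parameters are known.

Let $\nu_n$ be the posterior law of $w_1$ given $\mathcal D$. Let $\nu_{n,\ell}$ be the posterior in the tree model, computed from the data within distance $\ell$ of node 1. It is the output of BP, and may be defined arbitrarily if the neighborhood contains a cycle. We say that *local inference is optimal* if
$$\lim_{\ell\to\infty}\limsup_{n\to\infty}\ \mathbb E\,\mathrm{TV}(\nu_n,\nu_{n,\ell})=0.$$

**Theorem 4.2 (A sharp condition).** *For a distribution $F$ on $(0,\infty)$ with mean one, the following are equivalent.*

- *(i) $F$ is hub-dominated.*
- *(ii) Local inference is optimal for all $(K,P,g,\bar d,\varrho)$ that satisfy Condition 2.1.*
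- *(iii) Local inference is optimal for all $(K,\bar d,\varrho)$ when $g$ is uniform on the vertices of $\Delta$ and the off-diagonal entries of $P$ equal a common number in $(0,1)$.*

Among Pareto laws, the boundary is therefore exactly $\gamma=3$.

## 5 Contraction of belief propagation: The difficulty, and our approach

We must show that BP started from weak information ends up as accurate as BP started from the truth. This is false for general trees, and a bound on the derivative of the BP map can be expected to work only for a strong signal. We instead compare the two runs as statistical experiments.

### 5.1 Message laws

Let $Y$ be an observation of the subtree at a non-root vertex $v$, and put $u=Q\,\mathbb E[w_v\mid Y]$. Given that the parent of $v$ has value $p$, the law of $Y$ has density $p^\top u$ with respect to its unconditional law. So the message $u$ is sufficient for $p$.

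A *message law* $\Lambda$ is the law of $u=Qm$, where $m\in\Delta$ is any random vector with mean $\bar w$. For $p\in\Delta$, define the probability measure $\Lambda_p(\mathrm du)=p^\top u\,\Lambda(\mathrm du)$. Observing $w_v$ gives the law $\Lambda^+$ of $Qw_v$. Observing nothing gives the point mass $\delta_{\mathbf 1}$.

In the experiment $\mathcal E(t,\Lambda)$ with parameter $w$, one sees a $\mathrm{Poisson}(t)$ number of independent draws from $\Lambda_w$. Under the prior $G$, let $I(t,\Lambda)$ be its mutual information, and let $S_t\Lambda$ be the law of $Q$ times the posterior mean. The number of children of a vertex is independent of its value. Hence one round of BP, on the tree with $\bar d$ replaced by $\lambda\bar d$, maps $\Lambda$ to
$$\Phi_\lambda\Lambda=\int S_{\lambda\bar d\eta}\Lambda\ F^*(\mathrm d\eta).$$
In particular, $r_\ell(\eta)$ is the Bayes risk of $\mathcal E(\bar d\eta,\Phi_1^\ell\Lambda^+)$.

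Define
$$D_\Lambda(p,q)=\mathrm{KL}(\Lambda_p\|\Lambda_q)=\int p^\top u\,\log\frac{p^\top u}{q^\top u}\ \Lambda(\mathrm du).$$
This is linear in $\Lambda$. Write $\Lambda\preceq c\Lambda'$ if $D_\Lambda(p,q)\le cD_{\Lambda'}(p,q)$ for all $p,q\in\Delta$. Taylor's theorem gives
$$\frac{\int((p-q)^\top u)^2\,\mathrm d\Lambda}{2Q_{\max}}\le D_\Lambda(p,q)\le\frac{\int((p-q)^\top u)^2\,\mathrm d\Lambda}{2Q_{\min}}\le C_0\|p-q\|^2, \tag{5.1}$$
where $C_0$ depends only on $Q$. Finally, put $\sigma(\Lambda)=\inf_{p\ne q}D_\Lambda(p,q)/\|p-q\|^2$.

### 5.2 Exchanging information for degree

**Lemma 5.1.** *Let $\Lambda\preceq c\Lambda'$ with $c\ge0$. For any two priors on $w$, the KL divergence between the two resulting laws of the data is no larger in $\mathcal E(t,\Lambda)$ than in $\mathcal E(ct,\Lambda')$. In particular,*
$$D_{S_t\Lambda}\le D_{S_{ct}\Lambda'},\qquad I(t,\Lambda)\le I(ct,\Lambda').$$

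*Proof.* Let $L=c\vee1$ and define
$$\tilde\Lambda=\tfrac1L\Lambda+(1-\tfrac1L)\delta_{\mathbf 1},\qquad\tilde\Lambda'=\tfrac cL\Lambda'+(1-\tfrac cL)\delta_{\mathbf 1}.$$
By linearity, $D_{\tilde\Lambda}\le D_{\tilde\Lambda'}$. A draw equal to $\mathbf 1$ does not affect the likelihood. So, by Poisson thinning, the two experiments are equivalent to $\mathcal E(Lt,\tilde\Lambda)$ and $\mathcal E(Lt,\tilde\Lambda')$.

Condition on the number of draws, and switch the draws from $\tilde\Lambda$ to $\tilde\Lambda'$ one at a time. Let $Z$ be the draws other than the one being switched. Let $p(Z)$ and $q(Z)$ be the posterior means of $w$ under the two priors. Since $\tilde\Lambda_w$ is linear in $w$, the chain rule expresses the divergence as the divergence for $Z$ plus $\mathbb E\,D_{\tilde\Lambda}(p(Z),q(Z))$. The switch cannot decrease this sum.

For the first special case, use the priors $G_p$ and $G_q$. For the second, use $\delta_w$ and $G$, and average over $w\sim G$. ∎

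### 5.3 The contraction inequality

**Theorem 5.1.**

- *(a) Suppose $x^\alpha T(x)$ is nondecreasing, where $0<\alpha\le1$. If $\Lambda\preceq c\Lambda'$ with $c\ge1$, then $\Phi_1\Lambda\preceq c^\alpha\,\Phi_1\Lambda'$.*
- *(b) Suppose $F$ is hub-dominated, and let $c_*>1$. There is $\lambda_*<1$ such that, for every $\sigma_1>0$, there is $\ell_*$ with*
$$\Phi_1^\ell\Lambda^+\preceq c_*\,\Phi_\lambda^\ell\Lambda\qquad\text{whenever }\lambda\in[\lambda_*,1],\ \ \sigma(\Lambda)\ge\sigma_1,\ \ \ell\ge\ell_*.$$

For a Pareto law with $\gamma<3$, part (a) says that $\log c$ contracts by the factor $\gamma-2$, whatever $K$, $P$, $g$ and $\bar d$ are.

*Proof.* Let $\Lambda\preceq c\Lambda'$. Fix $p,q\in\Delta$ and $\lambda\in[1/2,1]$. Put $b=c/\lambda$ and $H(x)=D_{S_{\lambda\bar dx}\Lambda'}(p,q)$.

The function $H$ is a Poisson mixture of a bounded nondecreasing sequence that starts at zero. So it is continuous and nondecreasing, with $H(0)=0$. By Lemma 5.1 and Fubini's theorem,
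$$D_{\Phi_1\Lambda}(p,q)\le\int H(b\eta)\,F^*(\mathrm d\eta)=\int T(x/b)\,\mathrm dH(x),\qquad D_{\Phi_\lambda\Lambda'}(p,q)=\int T(x)\,\mathrm dH(x). \tag{5.2}$$
Part (a) follows by taking $\lambda=1$ and using $T(x/c)\le c^\alpha T(x)$. We prove (b) in three steps.

*Step 1: Weak information grows.* Under the prior $G_p$, one draw in $\mathcal E(t,\Lambda^+)$ has law $\Lambda^+_{\Sigma Qp}$. The matrix $\Sigma Q$ is non-singular, and $\sigma(\Lambda^+)>0$ by (5.1). Hence there is $\kappa>0$ with
$$D_{S_t\Lambda^+}(p,q)\ge\kappa(1-e^{-t})\|p-q\|^2.$$
If $\sigma(\Lambda)>0$, then $\Lambda^+\preceq(C_0/\sigma(\Lambda))\Lambda$. Lemma 5.1 therefore gives
$$\sigma(S_t\Lambda)\ge\kappa\big(1-e^{-t\sigma(\Lambda)/C_0}\big). \tag{5.3}$$
It follows that $\sigma(\Phi_\lambda\Lambda)\ge\varphi(\sigma(\Lambda))$, where
$$\varphi(s)=\kappa\int\big(1-e^{-\bar d\eta s/(2C_0)}\big)F^*(\mathrm d\eta).$$
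This function is increasing. Since $F^*$ has infinite mean, $\varphi(s)\ge2s$ on some interval $(0,\sigma_0]$. Therefore $\sigma(\Phi_\lambda^\ell\Lambda)\ge\sigma_0$ for all $\ell\ge\log_2(\sigma_0/\sigma_1)$.

*Step 2: The comparison improves by a fixed amount.* Suppose $\Lambda\preceq c\Lambda'$, with $c\ge c_*$ and $\sigma(\Lambda')\ge\sigma_0$. Choose $x_0>0$ such that $c_*T(x_0)\ge(1+c_*)/2$.

Because $F$ is hub-dominated, $bT(x)-T(x/b)\ge0$ for all $x$. For $x\le x_0$, this difference is at least $(c_*-1)/2$. So (5.2), (5.3) and (5.1) give
$$D_{\Phi_1\Lambda}(p,q)\le b\,D_{\Phi_\lambda\Lambda'}(p,q)-\frac{c_*-1}2H(x_0)\le(b-\delta)\,D_{\Phi_\lambda\Lambda'}(p,q),$$
where $\delta=\frac{(c_*-1)\kappa}{2C_0}\big(1-e^{-\bar dx_0\sigma_0/(2C_0)}\big)>0$.

*Step 3: Iteration.* Let $\bar c=c_*\vee(C_0/\sigma_0)$. Choose $\lambda_*\in[1/2,1)$ with $\bar c(1/\lambda_*-1)\le\delta/2$. After the rounds of Step 1, (5.1) gives $\Phi_1^\ell\Lambda^+\preceq\bar c\,\Phi_\lambda^\ell\Lambda$. By Step 2, each further round replaces a valid constant $c\in[c_*,\bar c]$ by $c_*\vee(c-\delta/2)$. The constant reaches $c_*$ within $\lceil2\bar c/\delta\rceil$ rounds and stays there. ∎

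The order $\preceq$ does not compare risks directly. It does so when one observation is also a garbling of the other.

**Lemma 5.2.** *Let $Y'$ be a randomized function of an observation $Y$ of the tree. Suppose that, given $\eta_o=\eta$, the observations $Y$ and $Y'$ are equivalent to $\mathcal E(\bar d\eta,\Lambda)$ and $\mathcal E(\lambda\bar d\eta,\Lambda')$. If $\Lambda\preceq c\Lambda'$ with $c\ge1\ge\lambda$, then the expected total variation distance between the two posteriors of $w_o$ is at most $\sqrt{C_0\bar d(c-\lambda)}$.*

*Proof.* Neither posterior depends on $\eta$. Put $t=\bar d\eta$. Given $\eta$, the expected KL divergence between the posteriors equals
$$I(t,\Lambda)-I(\lambda t,\Lambda')\le I(ct,\Lambda')-I(\lambda t,\Lambda').$$
The draws are conditionally independent, so each additional draw adds at most $\mathbb E\,D_{\Lambda'}(w,\bar w)\le2C_0$ to the information. The right side is thus at most $2C_0(c-\lambda)t$. Average over $\eta\sim F$, and apply the inequalities of Pinsker and Jensen. ∎

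## 6 Discussions

Ke and Wang showed that degree heterogeneity can slow the statistical rate. Our results show that it can also remove computational barriers, and they identify the distributions that do so for local algorithms.

The results have three main limits.

- The parameters $(K,P,g,F,\bar d)$ are fixed as $n\to\infty$, and we give no rate of convergence to $R^*$. In particular, we make no claim about the worst-case class of [19], in which a community may have a single pure node.
- Expected degrees are independent of memberships. Without this assumption, a degree is itself informative, and Lemma 5.1 does not apply as stated.
- Theorem 4.2 separates Bayes inference from local algorithms. It is not a lower bound against all polynomial-time algorithms.

Steps 2–4 of Hub-BP were chosen for the sake of a short proof. It would be useful to know whether a spectral method can replace them, and how to choose the tuning parameters from the data.

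## Appendix A. Local limits and proof of Theorem 2.1

We use the standard local limit of inhomogeneous random graphs; see [8] and [27, Chapter 3].

**Local limit.** Let $(\eta_i,w_i,z_i)$ be deterministic marks, with $z_i$ in a finite set. Suppose that $n^{-1}\sum\eta_i\to1$, and that the empirical law of the marks converges weakly to a law $\mu$ with $(\eta,w)$-marginal $F\otimes G$. Draw edges independently with probabilities $\lambda\Omega_{ij}$.

Then, in probability, the average degree tends to $\lambda\bar d$, and the empirical law of the marked neighborhoods of any fixed radius converges weakly to that of a branching process. Its root has law $\mu$. The children of $(\eta,w,z)$ form a Poisson process with intensity $\lambda\bar d\,\eta\eta'\,w^\top Qw'\,\mu(\mathrm d\eta',\mathrm dw',\mathrm dz')$. Editing $o_P(n)$ edges does not change these limits.

Since $Q\bar w=\mathbf 1$, forgetting $z$ gives the tree of Section 2.3 with $\lambda\bar d$ in place of $\bar d$.

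**Lemma A.1.** *Let $\mathcal B$ be the ball of fixed radius $\ell$ around a uniformly chosen node. Condition on $A$, all the weights, and all $w_j$ with $j\notin\mathcal B$. The conditional law of $(w_j)_{j\in\mathcal B}$ is within $o_P(1)$, in total variation, of the law proportional to*
$$\prod_{\text{edges }\{j,k\}\text{ meeting }\mathcal B}w_j^\top Qw_k\ \prod_{j\in\mathcal B}G(\mathrm dw_j).$$
*The same holds if both laws are further conditioned on the seeds in $\mathcal B$.*

*Proof.* The exact density has one more factor, the product of $1-\Omega_{jk}$ over the non-edges that meet $\mathcal B$. The ball and its neighbors consist of $O_P(1)$ nodes of weight $O_P(1)$. Moreover, $\max\Omega_{jk}\to0$ and $n^{-1}\sum_k\eta_kQw_k\to\mathbf 1$ in probability. So the extra factor equals $\exp(-\bar d\sum_{j\in\mathcal B}\eta_j+o_P(1))$, uniformly in $(w_j)_{j\in\mathcal B}$. ∎

*Proof of Theorem 2.1.* Given an estimator, sample $k$ nodes uniformly and independently, and let $\hat O$ be the permutation that minimizes the loss on the sample. There are only $K!$ permutations. So, for another uniform node $i$,
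$$\mathbb E\|\hat O\hat\pi_i-\pi_i\|_1\le\mathbb E\mathcal L(\hat\Pi,\Pi)+O(k^{-1/2}).$$
With probability tending to one, the sample avoids the ball of radius $\ell$ around $i$. In that case, $\hat O\hat\pi_i$ depends only on the information in Lemma A.1 and on independent randomness. By that lemma and the local limit, the left side is at least $\int r_\ell\,\mathrm dF-o(1)$. Let $n\to\infty$, and then $k,\ell\to\infty$. ∎

## Appendix B. Analysis of Hub-BP

Condition on the weights and memberships. Given the earlier graphs, each of $A_2$ and $A_3$ has independent edges on the unused pairs, with probabilities $(1+o(1))\epsilon\Omega_{ij}$ and $(1+o(1))\lambda\Omega_{ij}$, respectively. Only $O_P(n)$ pairs have been used, and $\max\Omega_{ij}\to0$.

Each graph therefore differs in $o_P(n)$ edges from one that is independent of the earlier graphs and has probabilities exactly $\epsilon\Omega_{ij}$ or $\lambda\Omega_{ij}$. Such differences affect none of the estimates below. We write $s_{\min}$ for the $K$th singular value.

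### B.1 The coloring is informative

**Lemma B.1.** *Let $F$ be hub-dominated, and fix $\epsilon$. Let $Z_n\in\mathbb R^{J\times K}$ have rows $n^{-1}\sum_{i:z_i=j}\eta_iw_i^\top$. For every sufficiently large $M$, there is $c>0$ such that $\mathbb P(s_{\min}(Z_n)\ge c)\to1$.*

*Proof.* Let $m$ be the number of hubs, and let $v$ be the total weight of the nodes in the groups. Let $X$ and $W$ be the $m\times K$ matrices whose $h$th rows are $\sum_{i\in U_h}\eta_iw_i^\top$ and $w_h^\top$. Put
$$V=\frac{\epsilon\bar d\,v^2}n,\qquad\bar C=\frac{\epsilon\bar d}n\,XQX^\top.$$

*Step 1: The network of groups has a large average degree.* In the limit, an $A_1$-neighbor is a hub with probability $p_M=\mathbb P(1+\mathrm{Poisson}(\epsilon\bar d\eta^*)\ge M)$, where $\eta^*\sim F^*$. By the local limit, in probability,
$$\lim\frac mn\le\frac{\epsilon\bar d\,p_M}M,\qquad\frac vn\to v_M:=\epsilon\bar d\,p_M\int\eta^2e^{-\epsilon\bar d\eta p_M}F(\mathrm d\eta),\qquad\frac{W^\top X}v\to\Sigma Q\Sigma.$$
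The first bound counts the edges at the hubs. The last limit holds because, given the weighted tree, adjacent values satisfy $\mathbb E\,ww'^\top=\Sigma Q\Sigma$.

Now let $M\to\infty$, so that $p_M\to0$. Since $F$ has infinite second moment, $v_M/p_M\to\infty$. Also, $Mp_M\ge\frac M2T(2M/(\epsilon\bar d))$ stays bounded away from zero. Therefore
$$\lim_nV/m\ge Mp_M\,(v_M/p_M)^2\to\infty.$$

*Step 2: Concentration.* Given $A_1$ and sign vectors $f,f'$, the variable $f^\top(C-\mathbb EC)f'$ is a sum of independent centered terms. They are bounded by 2 and have total variance at most $2Q_{\max}V$. Moreover, $\|\mathbb EC-\bar C\|_\square=o_P(n)$.

Fix $\zeta\in(0,1)$. Bernstein's inequality and a union bound over the $4^m$ pairs of sign vectors show that, for large $M$,
$$\|C-\bar C\|_\square\le\zeta V\quad\text{with probability tending to one.}$$

*Step 3: All pivots are large.* The matrix $W^\top\bar CW/V$ tends to the non-singular matrix $(\Sigma Q\Sigma)Q(\Sigma Q\Sigma)$. Let $s_*>0$ be the least singular value of this limit.

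For any $Y$, we have $\|W^\top YW\|\le\|Y\|_\square$, because the rows of $W$ lie in $\Delta$. So if $\zeta\le s_*/4$, then with probability tending to one, $C$ is at $\|\cdot\|_\square$-distance at least $s_*V/2$ from every matrix of rank less than $K$. Since $C-C_{k-1}$ has rank at most $k-1$,
$$f_k^\top C_{k-1}f_k'\ge0.015\,s_*V\qquad(1\le k\le K).$$

Let $\mathsf F=[f_1,\dots,f_K]$ and $\mathsf F'=[f_1',\dots,f_K']$. The numbers just bounded are the pivots of Gaussian elimination on $\mathsf F^\top C\mathsf F'$, so their product is its determinant. Its entries are at most $(Q_{\max}+1)V$ in absolute value. Hence $s_{\min}(\mathsf F^\top C\mathsf F')\ge c_1V$, where $c_1>0$ depends only on $(Q,G)$.

Take $\zeta\le c_1/(2K)$ as well. Then
$$\mathsf F^\top\bar C\mathsf F'=\frac V{v^2}\,(\mathsf F^\top X)\,Q\,(X^\top\mathsf F')$$
has least singular value at least $c_1V/2$. As $\|X^\top\mathsf F'\|\le\sqrt K\,v$, we obtain $s_{\min}(\mathsf F^\top X)\ge c_2v$.

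Finally, $\mathsf F^\top X/n=\Gamma Z_n$, where the columns of the fixed matrix $\Gamma\in\mathbb R^{K\times J}$ are the colors. Since $v/n\to v_M>0$, the claim follows. ∎

### B.2 Proof of Theorem 4.1

Fix $c_*>1$. Take $\epsilon$ so small that $\lambda\ge\lambda_*$ in Theorem 5.1(b), and take $M$ and $c$ as in Lemma B.1.

Condition on the marks $(\eta_i,w_i,z_i)$ and on $A_1,A_2$. With probability tending to one, $s_{\min}(Z_n)\ge c$ and the marks $(\eta_i,w_i)$ obey the law of large numbers. By tightness, it suffices to bound the conditional risk along sequences of such configurations whose empirical laws converge to some $\mu$, provided that the bound is uniform in $\mu$.

Along such a sequence, let $Z=\lim Z_n$ and $B=ZQ$. The columns of $B$ are probability vectors, and $s_{\min}(B)\ge c\,s_{\min}(Q)$. So $B$ lies in a fixed compact set of matrices of rank $K$. In the local limit of $A_3$, the children of a vertex with value $w$ have independent colors with law $Bw$.

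*Step 1: BP with the true parameters.* Let $\Lambda$ be the message law obtained by observing the color of a child. By (5.1),
$$2Q_{\max}D_\Lambda(p,q)\ge\sum_{j:\,(B\bar w)_j>0}\frac{(B(p-q))_j^2}{(B\bar w)_j}\ge s_{\min}(B)^2\|p-q\|^2.$$
So $\sigma(\Lambda)$ is bounded below uniformly in $\mu$. Theorem 5.1(b) gives $\Phi_1^\ell\Lambda^+\preceq c_*\Phi_\lambda^\ell\Lambda$ for all large $\ell$, again uniformly.

Let $Y'$ be the limiting tree of $A_3$ up to depth $\ell+1$, with the colors at that depth. The oracle of Section 2.3 can simulate $Y'$. It keeps each edge with probability $\lambda$, and draws each color from the conditional law of $z$ given $w$ under $\eta\,\mathrm d\mu$. By Lemma 5.2, the Bayes risk of $Y'$ is at most
$$R^*+2K\sqrt{C_0\bar d(c_*-\lambda)}. \tag{B.1}$$

*Step 2: The parameters are learned.* In the limit, the degree of a node is independent of its value. So the empirical law of the $y_i$ converges to the law of $\mathrm{Multinomial}(N,Bw)/N$, with $w\sim G$.

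Fix $\zeta>0$. By Hoeffding's inequality, a point at sup-distance more than $\zeta$ from $B\Delta$ has probability at most $2Je^{-2N\zeta^2}$. For large $N$, no such point is retained.

By Condition 2.1(b), the $\zeta$-neighborhood of each vertex $Be_k$ has probability bounded away from zero, uniformly in $B$ and in large $N$. It contains at most $(N+1)^J$ possible values. For large $N$, one of them is retained.

A square matrix with columns in $\Delta$ has determinant at most one in absolute value, with equality only for permutation matrices. By compactness, $\hat B\to B$ after relabeling the communities. Here and below, convergence is in probability as $n\to\infty$ and then $N\to\infty$, uniformly in $\mu$.

It follows that $\hat G\to G$ weakly. The local limit also gives $\hat E\to ZQZ^\top=BQ^{-1}B^\top$, so $\hat Q\to Q$.

*Step 3: Plugging in.* For a possible value $y$ of $Y'$ and $x\in[0,1]^K$, define
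$$\rho(y,x)=\int\|x-\pi_Q(w_o)\|_1\prod_{\{j,k\}}w_j^\top Qw_k\prod_{j\text{ at depth }\ell+1}(Bw_{\mathrm{parent}(j)})_{z_j}\prod_jG(\mathrm dw_j).$$
The last product runs over the vertices of depth at most $\ell$, and the first over the edges between them. The Bayes rule minimizes $\rho(y,\cdot)$. On a tree neighborhood, Algorithm 1 minimizes the same expression with $(\hat B,\hat Q,\hat G)$ in place of $(B,Q,G)$. The expression is jointly continuous in $(x,B,Q,G)$. So, for each $y$, the output minimizes $\rho(y,\cdot)$ up to an error that tends to zero.

By the local limit, $n^{-1}\sum_i1\{i\text{ observes }y\}\|x-\pi_i\|_1$ converges to $\rho(y,x)$ times a factor that depends only on $y$ and the law of the tree shape. These functions are uniformly Lipschitz in $x$, so the convergence is uniform in $x$. It therefore does not matter that the parameters were estimated from the same graph.

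Finitely many shapes account for all but an arbitrarily small fraction of the nodes, and the law of the shape does not depend on $\mu$. Hence $\limsup_N\limsup_n\mathbb E\mathcal L$ is at most (B.1).

Let $\epsilon\to0$ and then $c_*\downarrow1$. Theorem 2.1 gives the matching lower bound. ∎

## Appendix C. Proof of Theorem 4.2

With seeds, one round of BP is the map $\Psi\Lambda=\varrho\Lambda^++(1-\varrho)\Phi_1\Lambda$. Clearly (ii) implies (iii).

### C.1 (i) implies (ii)

Suppose $\Lambda\preceq c\Lambda'$ with $c\ge1$. By data processing, $D_{\Psi\Lambda'}\le D_{\Lambda^+}$. Theorem 5.1(a) with $\alpha=1$ then gives
$$D_{\Psi\Lambda}\le cD_{\Psi\Lambda'}-(c-1)\varrho D_{\Lambda^+}\le\big(1+(1-\varrho)(c-1)\big)D_{\Psi\Lambda'}.$$
Starting from $\Lambda^+\preceq\varrho^{-1}\Psi\delta_{\mathbf 1}$, we obtain $\Psi^\ell\Lambda^+\preceq c_\ell\,\Psi^{\ell+1}\delta_{\mathbf 1}$ with $c_\ell\to1$.

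By Lemma 5.2, revealing all the values at depth $\ell+1$ has a vanishing effect on the posterior of an unlabeled root. By Lemma A.1, $\nu_{n,\ell+1}$ is therefore close to the posterior given $\mathcal D$ and all the memberships outside the ball of radius $\ell$. Now take the conditional expectation given $\mathcal D$. Since total variation is convex and $\nu_{n,\ell+1}$ is a function of $\mathcal D$, this proves (ii).

### C.2 (iii) implies (i)

The idea is as follows. If BP were optimal but stalled at a poor estimate, new edges would keep bringing information, and the total would exceed the entropy of the memberships.

Let $G$ be uniform on the vertices, and let $Q=(1-\beta/K)\mathbf 1\mathbf 1^\top+\beta I$ with $0<\beta<1/2$. This is a model of type (iii). Put
$$\chi=Q_{\max}/Q_{\min},\qquad t_K=2\beta^{-2}K\log K,\qquad\bar d=s\,t_K.$$
All the message laws below are invariant under permutations of the communities. So $u=Qm$ with $\mathrm{Cov}(m)=\omega(\Lambda)\,\mathrm{Cov}_G(w)$, for a number $\omega(\Lambda)\in[0,1]$. The sequence $\omega(\Psi^\ell\delta_{\mathbf 1})$ is nondecreasing. Denote its limit by $\omega_\infty(s)$.

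*Step 1: For fixed $\beta$, we have $\xi_K:=\omega(S_{t_K}\Lambda^+)\to0$ as $K\to\infty$.*

Suppose the true community is 1. The numbers of children in the $K$ communities are independent Poisson variables. The mean is $t_KQ_{\max}/K$ for community 1, and $t_KQ_{\min}/K$ for the others. Let $L_k$ be the likelihood ratio of the first of these laws to the second, evaluated at the $k$th count. Then
$$\xi_K\le2\,\mathbb E\|m\|^2=2\,\mathbb E\Big[L_1\Big/\sum_kL_k\Big].$$
In probability,
$$\frac{\log L_1}{\log K}\to\frac2{\beta^2}\big((1+\beta)\log(1+\beta)-\beta\big)<1.$$
Choose $b$ strictly between this limit and 1. For $k\ne1$, the variable $L_k1\{L_k\le K^b\}$ has mean $\mathbb P(L_1\le K^b)\to1$ and variance at most $K^b$. So, with probability tending to one, $\sum_kL_k\ge K/2$ and $L_1\le K^b$. This proves the claim.

*Step 2: An upper bound for BP.* By (5.1), $\Lambda\preceq\chi\,\omega(\Lambda)\,\Lambda^+$. Lemma 5.1 and (5.1) then give
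$$\omega(S_t\Lambda)\le\chi\,\omega\big(S_{\chi\omega(\Lambda)t}\Lambda^+\big).$$
Fix $x>0$, and split the weights at $x$. Since $\omega(S_t\Lambda^+)$ is nondecreasing in $t$,
$$\omega(\Lambda)\le\frac1{\chi sx}\quad\Longrightarrow\quad\omega(\Psi\Lambda)\le\varrho+\chi\xi_K+T(x).$$

Choose a sequence of triples $(\varrho,\beta,K)$ along which $\varrho$, $\beta$, $1/K$ and $\xi_K$ all tend to zero. If $sxT(x)<1$, then far enough along the sequence the last bound is at most $1/(\chi sx)$. The implication can then be iterated from $\omega(\delta_{\mathbf 1})=0$. Hence, along the sequence,
$$\limsup\omega_\infty(s)\le\omega_0(s):=\inf\{T(x):sxT(x)<1\}. \tag{C.1}$$

*Step 3: An area inequality.* Fix $(\varrho,\beta,K)$. For $\bar d$ in a bounded interval, generate all the graphs at once by setting $A_{ij}=1\{U_{ij}\le\Omega_{ij}\}$, with independent uniform $U_{ij}$. Given the graph at time $\bar d$, its edges have independent uniform arrival times. So the history carries no further information about $\Pi$.

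Let $\mathcal I_n(\bar d)\le n\log K$ be the mutual information between $\Pi$ and $A$, given the weights and seeds. Given $\Pi$, an absent edge arrives at rate
$$h_{ij}=\frac{\Omega_{ij}}{\bar d(1-\Omega_{ij})}=\frac{\eta_i\eta_j}n\big(w_i^\top Qw_j+o(1)\big).$$
Given $\mathcal D$ alone, it arrives at rate $\hat h_{ij}=\mathbb E[h_{ij}\mid\mathcal D]$. The formula for the relative entropy of two jump processes gives
$$\mathcal I_n'(\bar d)=\sum_{i<j}\mathbb E\Big[(1-A_{ij})\Big(h_{ij}\log\frac{h_{ij}}{\hat h_{ij}}-h_{ij}+\hat h_{ij}\Big)\Big].$$
By Taylor's theorem, as in (5.1),
$$\frac{\mathcal I_n'(\bar d)}n\ge\frac1{4Q_{\max}}\,\mathbb E\big[\eta_1\eta_2\,\mathrm{Var}(w_1^\top Qw_2\mid\mathcal D)\big]-o(1). \tag{C.2}$$

Adding one uniformly chosen node of $\{2,\dots,n\}$ to the seeds changes the law of the seed set by $o(1)$ in total variation. Also, node 2 is far from node 1 with probability tending to one. By (iii) and exchangeability, $\nu_{n,\ell}$ therefore approximates the posterior of $w_1$ given $(\mathcal D,w_2)$ as well.

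So the joint posterior of $(w_1,w_2)$ is approximated by the product of the two local posteriors. These are asymptotically independent, and the factor $\eta_1\eta_2$ changes the law of each root weight from $F$ to $F^*$. Hence the expectation in (C.2) tends to
$$\beta^2\,\mathbb E\big[m^\top m'-(m^\top m')^2\big]=\beta^2\,\frac{K-1}{K^2}\big(1-\omega_\infty(s)^2\big).$$
Here $m$ and $m'$ are independent, with mean $\mathbf 1/K$ and covariance $\omega_\infty(s)\,\mathrm{Cov}_G(w)$.

Integrate over $\bar d=st_K$ and use Fatou's lemma. This gives
$$\int_0^\infty\big(1-\omega_\infty(s)^2\big)\,\mathrm ds\le\frac{2Q_{\max}K}{K-1}.$$
Passing along the sequence of Step 2, and using (C.1) and Fatou's lemma again, we obtain
$$\int_0^\infty\big(1-\omega_0(s)^2\big)\,\mathrm ds\le2. \tag{C.3}$$

*Step 4: The area inequality forces monotonicity.* For $y\in(0,1)$, define
$$x(y)=\inf\{x:T(x)<y\},\qquad\psi(y)=\inf\{xT(x):T(x)<y\}.$$
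Then $\psi(y)\le y\,x(y)$. If $y$ is uniform, then $x(y)$ has law $F^*$. Also, $\omega_0(s)<y$ if and only if $s<1/\psi(y)$. By Fubini's theorem,
$$\int_0^\infty\big(1-\omega_0(s)^2\big)\,\mathrm ds=\int_0^1\frac{2y\,\mathrm dy}{\psi(y)}\ge\int_0^1\frac{2\,\mathrm dy}{x(y)}=2\int\frac{F^*(\mathrm dx)}x=2.$$
By (C.3), $\psi(y)=y\,x(y)$ for almost every $y$.

Let $x_1<x_2$. If $T(x_1)=T(x_2)$, then $x_1T(x_1)\le x_2T(x_2)$ trivially. Otherwise, for almost every $y\in(T(x_2),T(x_1))$,
$$x_2T(x_2)\ge\psi(y)=y\,x(y)\ge y\,x_1.$$
Letting $y\uparrow T(x_1)$ proves (i). ∎

## Appendix D. Proof of Proposition 2.1

Here $w=\pi$, and the entries of $Q$ lie in $[1/2,2]$. All constants depend only on $(K,g,\gamma)$. Define $\bar\sigma(\Lambda)$ like $\sigma(\Lambda)$, with a supremum in place of the infimum. Let $V$ be the covariance of $u=Qm$ under $\Lambda$. It equals $\mathrm{Cov}(m)$ times a factor of order $\beta^2$. By (5.1), $\sigma(\Lambda)$ and $\bar\sigma(\Lambda)$ are comparable to the extreme eigenvalues of $V$ on $\mathbf 1^\perp$.

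In $\mathcal E(t,\Lambda)$, the sum of the vectors $u-\mathbf 1$ over all draws has conditional mean $tV(w-\bar w)$ and conditional covariance at most $2tV$. So there is an unbiased estimator $\hat w$ with
$$\mathbb E\|\hat w-w\|^2\le\frac C{t\,\sigma(\Lambda)}. \tag{D.1}$$

Let $\hat m$ be the posterior mean in this experiment. For a unit vector $e\perp\mathbf 1$, the Cauchy–Schwarz inequality gives
$$\mathrm{Var}(e^\top\hat m)\ge\frac{\mathrm{Var}(e^\top w)^2}{\mathrm{Var}(e^\top\hat w)}\ge c\min\{1,t\sigma(\Lambda)\}.$$
In the other direction, Pinsker's inequality gives
$$\mathrm{Var}(e^\top\hat m)\le C\min\{1,I(t,\Lambda)\}\le C\min\{1,t\bar\sigma(\Lambda)\}.$$

For the Pareto law, $\int\min\{1,y\eta\}\,F^*(\mathrm d\eta)\asymp\min\{1,y\}^{\gamma-2}$. Put $S=\bar d\beta^2$, $y_\ell=\bar d\,\sigma(\Phi_1^\ell\Lambda^+)$ and $\bar y_\ell=\bar d\,\bar\sigma(\Phi_1^\ell\Lambda^+)$. Then $y_0>0$, and
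$$y_{\ell+1}\ge cS\min\{1,y_\ell\}^{\gamma-2},\qquad\bar y_{\ell+1}\le CS\min\{1,\bar y_\ell\}^{\gamma-2}.$$
The map $y\mapsto S\min\{1,y\}^{\gamma-2}$ is nondecreasing. From any positive starting point, its iterates converge to $y_*=\min\{S,S^{1/(3-\gamma)}\}$. Applying this with $cS$ and $CS$ shows that $y_\ell\asymp\bar y_\ell\asymp y_*$ for all large $\ell$.

Now (D.1), with $t=\bar d\eta$, gives $r^*(\eta)\le C\min\{1,(\eta y_*)^{-1/2}\}$.

For the lower bound, the laws of the oracle's data at $w$ and $w+v$ have KL divergence at most $C\eta y_*\|v\|^2$. Choose $v\perp\mathbf 1$ of length $c\min\{1,(\eta y_*)^{-1/2}\}$, with $c$ small. By Le Cam's two-point inequality, the risks of any estimator at $w$ and $w+v$ add up to at least $c'\|v\|$. Average over $w$ in the inner half of the ball on which $g$ dominates a multiple of Lebesgue measure. This gives $r^*(\eta)\ge c''\min\{1,(\eta y_*)^{-1/2}\}$.

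Since $y_*^{-1/2}=err\vee err^{1/(3-\gamma)}$, the proof is complete. ∎
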